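\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cnorm}[1]{\|#1\|_{\mathcal{C}}}
\newcommand{\ic}{\int_{\partial\D}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title[The exact rate in the CLT for inner functions]
{The Exact Rate in the Central Limit Theorem for Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edgeworth expansions of every order are obtained for linear combinations of iterates of an inner function fixing the origin, with no assumption on the coefficients or on the boundary behavior of the function. They give the optimal Berry--Esseen bound, and they show that the rate of convergence for the sum of the first $N$ iterates is exactly one of $N^{-1/2}$, $N^{-1}$, $N^{-3/2}$, $N^{-2}$, according to the first four Taylor coefficients of the function.
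\end{abstract}

\maketitle

\section{Introduction and main results}

An analytic self-map $f$ of the unit disc $\D$ is called inner if its radial limits are unimodular almost everywhere on $\partial\D$. Throughout the paper
\[
f(z)=c_1z+c_2z^2+\cdots
\]
is an inner function which fixes the origin and is not a rotation. We write $\lambda=\overline{f'(0)}$, so that $|\lambda|<1$, and $f^n$ for the $n$-th iterate of $f$. The boundary map of $f$ preserves normalized Lebesgue measure $m$. It is a smooth expanding map when $f$ is a finite Blaschke product, but in general it can be discontinuous everywhere and need not have inverse branches.

Motivated by the work of Salem and Zygmund \cite{SZ} on lacunary series, Nicolau and Soler i Gibert \cite{NS1} proved a Central Limit Theorem for the sums $\sum_{n\le N}a_nf^n$, provided that $\max_{n\le N}|a_n|^2=o\big((\sum_{n\le N}|a_n|^2)^{(1-\eta)/2}\big)$ for some $\eta>0$. In \cite{NS2} they weakened this hypothesis to $\max_{n\le N}|a_n|^2=o(\sum_{n\le N}|a_n|^2)$. Chen, Fu, Lin and Qiu \cite{CFLQ} used martingales to bound the error over half-planes. For $a_n=1$ their bound is $O(N^{-1/4+\varepsilon})$, and they posed the problem of finding the optimal rate. See \cite{KT} for the Law of the Iterated Logarithm. Our purpose is to solve this problem for every $f$, by expanding the distribution to arbitrary order.

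Given a nonzero square summable sequence $\{a_n\}_{n\geq1}$, which may have finite support, set
\[
\xi=\sum_n a_nf^n,\quad \sigma=\|\xi\|_2,\quad S^2=\sum_n|a_n|^2,\quad
\ell_s=\frac{\sum_n|a_n|^s}{S^s},\quad \ell_\infty=\frac{\max_n|a_n|}{S}.
\]
It is known \cite[Theorem 9]{NS1} that
\begin{equation}\label{eq:var}
\frac{1-|\lambda|}{1+|\lambda|}S^2\le\sigma^2\le\frac{1+|\lambda|}{1-|\lambda|}S^2 .
\end{equation}
Let $\nu$ be the distribution of $\xi/\sigma$, and let $\gamma$ be the measure on $\C$ with density $\pi^{-1}e^{-|w|^2}$. For a finite measure $\mu$ on $\C$ write $\cnorm{\mu}=\sup|\mu(K)|$, where $K$ runs over all convex Borel sets, and $\widehat\mu(t)=\int e^{i\langle t,w\rangle}d\mu(w)$, where $\langle t,w\rangle=\Real(\overline tw)$. The error in the Central Limit Theorem is
\[
\Delta(\xi)=\cnorm{\nu-\gamma}.
\]
The cumulants of $\xi$ are defined, for small $x,y\in\C$, by
\begin{equation}\label{eq:cum}
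\log\ic e^{x\xi+y\overline\xi}\,dm=\sum_{k\ge2}H_k(x,y),\qquad
H_k(x,y)=\sum_{p+q=k}\kappa_{p,q}(\xi)\frac{x^py^q}{p!\,q!}.
\end{equation}
Here $H_2(x,y)=\sigma^2xy$. Put $Q_k(t)=H_k(i\overline t/2\sigma,\,it/2\sigma)$ and define polynomials $P_j$ by the formal identity
\[
\exp\sum_{k\ge3}\zeta^{k-2}Q_k(t)=1+\sum_{j\ge1}\zeta^jP_j(t).
\]
The Edgeworth measure $\gamma_s$ is given by $\widehat\gamma_s(t)=e^{-|t|^2/4}\big(1+\sum_{j=1}^{s-3}P_j(t)\big)$. Its density is a polynomial times $e^{-|w|^2}$, and $\gamma_3=\gamma$.

\begin{theorem}\label{thm:main}
Let $f$ be an inner function with $f(0)=0$ which is not a rotation, and let $s\ge3$ be an integer. There is a constant $C=C(f,s)$ such that, for every nonzero square summable sequence $\{a_n\}$,
\[
\cnorm{\nu-\gamma_s}\le C\,\frac{\sum_n|a_n|^s}{\big(\sum_n|a_n|^2\big)^{s/2}} .
\]
When $s=3$ the constant depends only on $|f'(0)|$.
\end{theorem}

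It follows that the cumulants determine the size of $\Delta(\xi)$ up to an error of arbitrarily high order. We write $X\asymp Y$ when $X/Y$ lies between two positive constants depending only on $f$.

\begin{corollary}\label{cor}
Let $f$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item We have $\Delta(\xi)\le C(|f'(0)|)\,\ell_3$. If $f''(0)=0$, then $\Delta(\xi)\le C(f)\,\ell_4$.
\item Let $s\ge4$ and $\K_s=\sum_{3\le p+q<s}|\kappa_{p,q}(\xi)|\,\sigma^{-p-q}$. There is $C=C(f,s)$ such that
\[
C^{-1}\K_s-C\ell_s\le\Delta(\xi)\le C(\K_s+\ell_s).
\]
\item If $f'(0)=0$, then for all coefficient sequences
\[
\Delta(\xi)\asymp|f''(0)|\,\frac{\big|\sum_na_n^2\,\overline{a_{n+1}}\big|}{S^3}+\frac{\sum_n|a_n|^4}{S^4}.
\]
\end{enumerate}
\end{corollary}

For constant coefficients the answer is explicit. It involves the curve
\[
\Gamma=\{z\in\D\colon 2(1-|z|^2)^2=(1+|z|^2)|1-z|^2\},
\]
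which meets the real axis at $\sqrt3-2$.

\begin{theorem}\label{thm:rate}
Let $f$ be as in Theorem \ref{thm:main}. Then $\Delta(f^1+\dots+f^N)\asymp N^{-r/2}$ for $N\geq1$, where
\[
r=\begin{cases}
1&\text{if }c_2\ne0,\\
2&\text{if }c_2=0,\text{ and either }c_3\ne0\text{ or }c_1\notin\Gamma,\\
3&\text{if }c_2=c_3=0,\ c_1\in\Gamma\text{ and }c_4\ne0,\\
4&\text{if }c_2=c_3=c_4=0\text{ and }c_1\in\Gamma.
\end{cases}
\]
\end{theorem}

All four cases occur: the Blaschke product $z(c+z^r)/(1+cz^r)$ with $c=\sqrt3-2$ has rate $N^{-r/2}$ for $r=1,2,3,4$. The lower bounds in Corollary \ref{cor} and Theorem \ref{thm:rate} remain true, with the same proofs, if only half-planes are used to define $\Delta$, as in \cite{CFLQ}. Theorem \ref{thm:rate} also shows that part (a) of Corollary \ref{cor} is sharp for each individual $f$. This is clear when $r\le2$. In the other two cases one applies the theorem to a high iterate of $f$, whose derivative at $0$ is not on $\Gamma$.

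The hypothesis of \cite{NS2} was shown there to be necessary when the ratio $\sigma/S$ converges along the partial sums. In fact it is always necessary, even for triangular arrays.

\begin{theorem}\label{thm:iff}
Let $f$ be as in Theorem \ref{thm:main} and let $\xi^{(N)}=\sum_na_n^{(N)}f^n$ be nonzero, with square summable coefficients. Then $\xi^{(N)}/\|\xi^{(N)}\|_2$ converges in distribution to $\gamma$ if and only if $\max_n|a_n^{(N)}|^2/\sum_n|a_n^{(N)}|^2\to0$.
\end{theorem}

Some remarks are in order. Convex sets cannot be replaced by all Borel sets, since for a finite Blaschke product a finite sum $\xi$ maps the circle onto a set of zero area. They do include small discs, so Theorem \ref{thm:main} with $s$ large contains a local limit theorem: for $\xi=f^1+\dots+f^N$ and any fixed $B>0$,
\[
m(\{|\xi-w|<\varepsilon\})=\frac{\varepsilon^2}{\sigma^2}\Big(e^{-|w|^2/\sigma^2}+O(N^{-1/2})\Big),
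\]
uniformly in $w\in\C$ and $N^{-B}\le\varepsilon\le1$. Finally, for $s\geq4$ the constant in Theorem \ref{thm:main} comes from a compactness argument and is not effective.

The proof of Theorem \ref{thm:main} rests on two properties. The first is the bound
\begin{equation}\label{eq:prop1}
|H_k(x,y)|\le C^k(|x|+|y|)^k\sum_n|a_n|^k,\qquad k\ge2 .
\end{equation}
We derive it from the spectral gap of the transfer operator of $f$. This gap is due to Ivrii and Urba\'nski \cite{IU}; see also Aaronson and Nadkarni \cite{AN}. For $a_n=1$, standard perturbation theory already turns the gap into the upper bound $O(N^{-1/2})$ over half-planes. For Berry--Esseen bounds for sequences of expanding maps, see \cite{DH,Le}.

The second property is the main new ingredient. For a square summable sequence $\mathbf t=\{t_n\}$ consider
\[
\Phi(\mathbf t)=\ic\exp\Big(i\sum_n\langle t_n,f^n\rangle\Big)dm .
\]
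We show that there are constants $C,c>0$ depending only on $f$ such that
\begin{equation}\label{eq:prop2}
|\Phi(\mathbf t)|\le C\exp\left(-c\,\frac{\sum_n\min\{|t_n|^2,1\}}{\log^2(2+\max_n|t_n|)}\right).
\end{equation}
This takes the place of Cram\'er's condition. High frequency estimates of this kind go back to Dolgopyat \cite{Do}, and they underlie the Edgeworth expansions for expanding systems in \cite{FL,FP,Ha}. They are usually verified by comparing smooth inverse branches, which are not available here. We use instead a Hankel operator and the Hilbert transform.

The rest of the paper is arranged as follows. Section \ref{sec:AC} introduces the transfer operator. Properties \eqref{eq:prop1} and \eqref{eq:prop2} are established in Sections \ref{sec:cum} and \ref{sec:high}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and the remaining results in Section \ref{sec:rest}.

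\section{Aleksandrov--Clark measures and the transfer operator}\label{sec:AC}

Let $L$ be the adjoint of the isometry $u\mapsto u\circ f$ of $L^2(m)$. By the Aleksandrov Disintegration Theorem, $Lu(\alpha)=\int u\,d\mu_\alpha$, where $\mu_\alpha$ are the Aleksandrov--Clark measures of $f$ (see \cite[Chapter 9]{CMR} and \cite{IU}). The function $(Lu)\circ f$ is the conditional expectation of $u$ given $f$. Thus $L$ is positive, fixes constants, preserves integrals, does not increase $L^p$ norms, and
\begin{equation}\label{eq:pyth}
\|u-(Lu)\circ f\|_2^2=\|u\|_2^2-\|Lu\|_2^2 .
\end{equation}
For $j\geq1$, the coefficient of $z^k$ in $Lz^j$ is $\ic z^j\,\overline{f(z)^k}\,dm$, which vanishes unless $1\le k\le j$. In particular $Lz=\lambda z$. If $s\geq2$ and $c_j=0$ for $2\le j<s$, then
\begin{equation}\label{eq:powers}
Lz^j=\lambda^jz^j\quad(0\le j<s),\qquad Lz^s=\lambda^sz^s+\overline{c_s}\,z .
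\end{equation}

For a function $u$ on the circle, $u'$ denotes its derivative with respect to arc length. Let $W$ be the Sobolev space of functions with $[u]=\|u'\|_2<\infty$. It is a Banach algebra with the norm $\|u\|_W=\|u\|_\infty+[u]$, and
\begin{equation}\label{eq:sob}
\Big\|u-\ic u\,dm\Big\|_\infty\le2[u],\qquad [\,|u|\,]\le[u].
\end{equation}
The next lemma is a quantitative form of the spectral gap of \cite{IU}. As in that paper, the proof is by duality with a Bergman space.

\begin{lemma}\label{lem:gap}
There is $\theta\in(0,1)$, depending only on $|\lambda|$, such that $[Lu]\le\theta[u]$ for all $u\in W$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
For $g=\sum_{k\ge1}g_kz^k\in H^2$ put
\[
\|g\|_*^2=\sum_k\frac{|g_k|^2}{k^2}=4\int_0^\infty\|g(e^{-y}\,\cdot)\|_2^2\;y\,dy .
\]
The Schwarz--Pick Lemma applied to $f(z)/z$ gives $|f(z)|\le e^{-y-\phi(y)}$ for $|z|\le e^{-y}$, where
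\[
\phi(y)=\log\frac{1+|\lambda|e^{-y}}{|\lambda|+e^{-y}},\qquad
\phi'(y)=\frac{1-|\lambda|^2}{1+|\lambda|^2+2|\lambda|\cosh y}.
\]
Since $\phi$ is concave on $[0,\infty)$ and $\phi(0)=0$, we have $k\phi(x/k)\ge\phi(x)$. By Littlewood's Subordination Theorem and the substitution $x=ky$,
\[
\|g\circ f\|_*^2\le4\sum_k|g_k|^2\int_0^\infty e^{-2ky-2k\phi(y)}y\,dy\le\theta^2\|g\|_*^2,
\]
where $\theta^2=4\int_0^\infty e^{-2x-2\phi(x)}x\,dx<1$. Duality gives the lemma for analytic $u$ of mean zero. The general case follows, because $L$ preserves this class, fixes constants and commutes with conjugation.
\end{proof}

We fix $\rho=(1+\theta)/2\in(1/2,1)$. For $t\in\C$ let $e_t(z)=e^{i\langle t,z\rangle}$ and $L_tu=L(e_tu)$. Then
\begin{equation}\label{eq:LY}
\|L_tu\|_\infty\le\|u\|_\infty,\qquad[L_tu]\le\theta\big([u]+|t|\,\|u\|_\infty\big).
\end{equation}
If $t_n=0$ for $n>N$, the invariance of $m$ gives
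\begin{equation}\label{eq:Phi}
\Phi(\mathbf t)=\ic L_{t_N}\cdots L_{t_1}1\,dm .
\end{equation}

\section{Cumulants and Property \eqref{eq:prop1}}\label{sec:cum}

All constants in this section depend only on $|\lambda|$.

\begin{lemma}\label{lem:cum}
There are constants $C,c,\delta>0$ with the following properties.
\begin{enumerate}[(a)]
\item Estimate \eqref{eq:prop1} holds for all $x,y\in\C$, and the expansion \eqref{eq:cum} is valid whenever $(|x|+|y|)\max_n|a_n|\le\delta$.
\item If $|t_1|,\dots,|t_N|\le\delta$, then $\|L_{t_N}\cdots L_{t_1}\|_{W\to W}\le C\exp(-c\sum_n|t_n|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:cum}]
Let $B_r$ be the set of $h\in W$ with mean zero and $[h]\le r$, with the distance given by $[\,\cdot\,]$. For $V=xz+y\overline z$ write $|V|=|x|+|y|$ and
\[
\Lambda_V(h)=\ic e^V(1+h)\,dm,\qquad F_V(h)=\frac{L(e^V(1+h))}{\Lambda_V(h)}-1 .
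\]
For small $|V|$, the maps $\log\Lambda_V$ and $F_V-L$ are holomorphic in $h$ and of size $O(|V|)$ on $B_2$. By Cauchy's estimates they are Lipschitz on $B_1$ with constant $O(|V|)$. Hence, by Lemma \ref{lem:gap}, there is $\delta_0>0$ such that for $|V|\le\delta_0$ the map $F_V$ is a $\rho$-contraction of $B_1$ into itself, while $\log\Lambda_V$ is $1$-Lipschitz and bounded by $1$ on $B_1$.

Suppose that $|V_n|\le\delta_0$ for $1\le n\le N$. Given $h_0\in B_1$, let $h_n=F_{V_n}(h_{n-1})$. Then
\begin{equation}\label{eq:prod}
Le^{V_N}\cdots Le^{V_1}(1+h_0)=(1+h_N)\prod_{n=1}^N\Lambda_{V_n}(h_{n-1}).
\end{equation}
For $h_0=0$ the product on the right equals $\ic\exp(\sum_nV_n\circ f^n)\,dm$.

(a) Assume first that $\xi$ is a finite sum, and let $V_n=xa_nz+y\overline{a_nz}$. For $j\le n$ put
\[
g_{j,n}(\zeta)=\log\Lambda_{\zeta V_n}\big(F_{\zeta V_{n-1}}\circ\dots\circ F_{\zeta V_j}(0)\big),
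\]
the composition being empty if $j=n$, and put $g_{n+1,n}=0$. For $|\zeta|\max_n|V_n|\le\delta_0$ we have
\[
\log\ic e^{\zeta(x\xi+y\overline\xi)}dm=\sum_ng_{1,n}(\zeta)=\sum_{j\le n}\big(g_{j,n}(\zeta)-g_{j+1,n}(\zeta)\big).
\]
The term of index $(j,n)$ is holomorphic on the disc $|\zeta|\max_{j\le i\le n}|V_i|\le\delta_0$. By the contraction property it is bounded there by $2\rho^{n-j}$. Cauchy's estimate for the coefficient of $\zeta^k$ gives
\[
|H_k(x,y)|\le2\delta_0^{-k}\sum_{j\le i\le n}\rho^{n-j}|V_i|^k\le\frac{2\delta_0^{-k}}{(1-\rho)^2}\sum_i|V_i|^k .
\]
This proves (a) for finite sums. For an infinite sum, take $\delta\le\delta_0/4$. Then the exponentials in \eqref{eq:cum} corresponding to the partial sums are bounded in $L^2$, and we can pass to the limit.

(b) Take $V_n=i\langle t_n,z\rangle$. Changing $h_0$ changes $h_n$ by at most $2\rho^n$. So the product in \eqref{eq:prod} is at most $C|\Phi(\mathbf t)|$ in modulus, for all $h_0\in B_1$. Every $u\in W$ is a combination of $1$ and some $1+h_0$ with coefficients $O(\|u\|_W)$. Hence $\|L_{t_N}\cdots L_{t_1}\|_{W\to W}\le C|\Phi(\mathbf t)|$. Part (a) with $a_n=\overline{t_n}$ and $x=y=i/2$ gives
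\[
\log|\Phi(\mathbf t)|\le-\frac14\Big\|\sum_n\overline{t_n}f^n\Big\|_2^2+C\sum_n|t_n|^3 .
\]
By \eqref{eq:var}, this is at most $-c\sum_n|t_n|^2$ if $\delta$ is small enough.
\end{proof}

From now on $\delta$ is the constant of Lemma \ref{lem:cum}. Given $\mathbf t$, let $\B=\{n\colon|t_n|>\delta\}$. In \eqref{eq:Phi}, apply part (b) to each run of consecutive indices outside $\B$, and use $\|L_{t_n}\|_{W\to W}\le1+|t_n|$ for $n\in\B$. We obtain
\begin{equation}\label{eq:runs}
|\Phi(\mathbf t)|\le C\exp\Big(-c\sum_{n\notin\B}|t_n|^2\Big)\prod_{n\in\B}C(1+|t_n|).
\end{equation}
For $x>\delta$ the quantity $\log(C(1+x))+cx^2$ is bounded by a multiple of $x^3$, and therefore
\begin{equation}\label{eq:cubic}
|\Phi(\mathbf t)|\le C\exp\Big(-c\sum_n|t_n|^2+C\sum_n|t_n|^3\Big).
\end{equation}
By truncation, both estimates hold for all square summable $\mathbf t$.

\section{High frequencies and Property \eqref{eq:prop2}}\label{sec:high}

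By \eqref{eq:pyth}, the operator $L$ nearly preserves the norm of $v$ only if $v$ is close to a function of the form $w\circ f$. Our first lemma shows that, when $f$ has infinite degree, $w$ must then oscillate much more slowly than $v$. Recall that $H^2\ominus fH^2$ has infinite dimension unless $f$ is a finite Blaschke product.

\begin{lemma}\label{lem:hankel}
Let $g_1,\dots,g_d$ be orthonormal in $H^2\ominus fH^2$ and let $G=\sum_i|g_i|^2$. For $v\in W$, $w\in L^\infty$ and any integer $n\ge1$,
\[
d\sum_{j\in\mathbb Z}\min\{|j|,n\}\,|\widehat w(j)|^2\le2\|v\|_2[v]+4n\ic G\,|v-w\circ f|^2dm .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:hankel}]
The functions $g_{i,l}(z)=g_i(z)f(z)^l$, $1\le i\le d$, $l\in\mathbb Z$, are orthonormal. They belong to $H^2$ for $l\ge0$ and are orthogonal to $H^2$ for $l<0$. Let $P_-$ be the projection onto $L^2\ominus H^2$. Since $(w\circ f)g_{i,l}=\sum_j\widehat w(j)g_{i,j+l}$, we have
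\[
\sum_{i=1}^d\sum_{l=0}^{n-1}\|P_-((w\circ f)g_{i,l})\|_2^2=d\sum_{j<0}\min\{|j|,n\}\,|\widehat w(j)|^2 .
\]
The same sum with $v$ in place of $w\circ f$ is at most the squared Hilbert--Schmidt norm of the Hankel operator $g\mapsto P_-(vg)$ on $H^2$, which equals $\sum_{j<0}|j||\widehat v(j)|^2$. With $v-w\circ f$ in place of $w\circ f$, it is at most $n\ic G|v-w\circ f|^2dm$. Hence
\[
d\sum_{j<0}\min\{|j|,n\}\,|\widehat w(j)|^2\le2\sum_{j<0}|j||\widehat v(j)|^2+2n\ic G|v-w\circ f|^2dm .
\]
Add the same inequality for $\overline v$ and $\overline w$, and use $\sum_j|j||\widehat v(j)|^2\le\|v\|_2[v]$.
\end{proof}

Fix $\theta_1\in(\theta,\rho)$ and set $M=(1-\theta_1/\rho)^{-1}$. The next lemma says that a coefficient which is not small, and which dominates the preceding ones, produces a definite loss. The loss is uniform in the size of the coefficient.

\begin{lemma}\label{lem:loss}
There are an integer $k\ge2$ and a number $\eta>0$, depending only on $f$, with the following property. Suppose that $T=|t_k|\ge\delta$, that $|t_j|\le\rho^{j-k}T$ for $1\le j\le k$, and that $u\in W$ satisfies $\|u\|_\infty\le1$ and $[u]\le M\rho^{-k}T$. Then
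\[
\|L_{t_k}\cdots L_{t_1}u\|_1\le1-\eta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:loss}]
Since $2\rho>1$, we can fix $k\geq2$ with
\begin{equation}\label{eq:k}
\frac{8M}{1-|\lambda|}(2\rho)^{-k}<\frac2\pi .
\end{equation}
Suppose that no $\eta$ works. Then there is a sequence of admissible data $(t_1,\dots,t_k,u)$ along which the norm in the statement tends to $1$. All limits below are taken along this sequence, and we pass to subsequences freely.

Put $u_0=u$, $v_j=e_{t_j}u_{j-1}$ and $u_j=Lv_j$. These functions are bounded by $1$, and $[u_j],[v_j]=O(T)$ by \eqref{eq:LY}. Since $\|u_k\|_1\le\|u_j\|_2\le1$, identity \eqref{eq:pyth} gives
\begin{equation}\label{eq:noloss}
\big\|1-|u_j|\big\|_2\to0\quad(0\le j\le k),\qquad\|v_j-u_j\circ f\|_2\to0\quad(1\le j\le k).
\end{equation}
We may assume that $t_j/T\to\tau_j$, with $|\tau_k|=1$. Write $h_j(z)=\langle\tau_j,iz\rangle$. These functions belong to the space $\mathcal V=\{\langle\tau,z\rangle\colon\tau\in\C\}$. Since $Lz=\lambda z$,
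\begin{equation}\label{eq:V}
L\mathcal V\subset\mathcal V,\qquad\|Lh\|_1=|\lambda|\,\|h\|_1\quad(h\in\mathcal V).
\end{equation}

\textit{Case 1: $f$ is a finite Blaschke product of degree $d\ge2$.}
Consider $J(u)=T^{-1}\Imag(\overline uu')$. We may assume that $J(u_j)\to\omega_j$ weakly in $L^2$, and then $\|\omega_0\|_1\le M\rho^{-k}$. By \eqref{eq:noloss}, we have the weak limits
\begin{gather*}
J(v_j)=J(u_{j-1})+|u_{j-1}|^2\langle t_j/T,iz\rangle\to\psi_j:=\omega_{j-1}+h_j,\\
J(u_j\circ f)=|f'|\,J(u_j)\circ f\to|f'|\;\omega_j\circ f .
\end{gather*}
They coincide. Indeed, for $V=v_j$, $U=u_j\circ f$ and any smooth $g$,
\[
\ic g\,(\overline VV'-\overline UU')\,dm=\ic g\,\overline{(V-U)}\,V'\,dm-\ic(g\overline U)'(V-U)\,dm=o(T).
\]
Thus $\psi_j=|f'|\,\omega_j\circ f$. Here $Lu(\alpha)=\sum_{f(z)=\alpha}u(z)/|f'(z)|$, so $L\psi_j=d\,\omega_j$ and $L|\psi_j|=d\,|\omega_j|$. In particular,
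\begin{equation}\label{eq:sign}
\|L\psi_j\|_1=\|\psi_j\|_1 .
\end{equation}
Measuring distances in $L^1$, we have $\dist(\psi_j,\mathcal V)=\dist(\omega_{j-1},\mathcal V)$ and $\dist(\omega_j,\mathcal V)\le\frac12\dist(\psi_j,\mathcal V)$. Hence $\psi_j=h+g$ with $h\in\mathcal V$ and $\|g\|_1\le2^{1-j}M\rho^{-k}$. By \eqref{eq:sign} and \eqref{eq:V},
\[
\|\psi_j\|_1\le|\lambda|\|h\|_1+\|g\|_1\le|\lambda|\|\psi_j\|_1+2\|g\|_1,
\]
so that $\|\psi_j\|_1\le2^{2-j}M\rho^{-k}/(1-|\lambda|)$. Finally $h_k=\psi_k-d^{-1}L\psi_{k-1}$, and we deduce
\[
\frac2\pi=\|h_k\|_1\le\|\psi_k\|_1+\frac12\|\psi_{k-1}\|_1\le\frac{8M}{1-|\lambda|}(2\rho)^{-k}.
\]
This contradicts \eqref{eq:k}.

\textit{Case 2: $f$ is not a finite Blaschke product.}
Let $n=\lceil T\rceil$ and $1\le j\le k$. Apply Lemma \ref{lem:hankel} to $v_j$ and $u_j$, with $g_1,\dots,g_d$ fixed. The integral on the right tends to $0$, because $G$ is integrable and $v_j-u_j\circ f$ is bounded and tends to $0$ in measure. Dividing by $dn$, we see that the upper limit of the sum below is at most $C/d$, with $C$ independent of $d$. Since $d$ is arbitrary,
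\begin{equation}\label{eq:slow}
\sum_l\min\{|l|/n,1\}\,|\widehat u_j(l)|^2\to0 .
\end{equation}
If $T$ stays bounded, we may assume that $u_{k-1}$ and $u_k$ converge in $L^2$ to unimodular constants and that $t_k\to t\ne0$. Then \eqref{eq:noloss} forces $e_t$ to be constant, which is false. So we may assume that $T\to\infty$.

Write $v=v_k$ and $h=h_k$, and fix $y\in\R$. By \eqref{eq:slow}, $u_{k-1}(e^{iy/T}z)-u_{k-1}(z)\to0$ in $L^2$. Also $e_{t_k}(e^{iy/T}z)/e_{t_k}(z)\to e^{iyh(z)}$ uniformly. Therefore
\[
v(e^{iy/T}z)-e^{iyh(z)}v(z)\to0\quad\text{in }L^2 .
\]
For $\chi\in C_c^\infty(\R)$, let $A_\chi$ be the operator which multiplies the $l$-th Fourier coefficient by $\chi(l/T)$. Integrating in $y$ against the Fourier transform of $\chi$, we get
\begin{equation}\label{eq:symbol}
\|A_\chi v-\chi(h)v\|_2\to0 .
\end{equation}
Let $H$ multiply the $l$-th Fourier coefficient by $\sign l$. Take $\chi\in C_c^\infty(\R\setminus\{0\})$ and put $\widetilde\chi(x)=\chi(x)\sign x$, so that $HA_\chi=A_{\widetilde\chi}$. Using \eqref{eq:symbol} for $\chi$ and $\widetilde\chi$, we obtain
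\[
\limsup\|Hv-(\sign h)v\|_2\le2\|1-\chi(h)\|_2 .
\]
The right side can be made arbitrarily small, since $h\neq0$ almost everywhere. Hence $\overline vHv\to\sign h$ in $L^1$.

On the other hand, $H$ commutes with composition with $f$, because $f(0)=0$. By \eqref{eq:noloss} it follows that $(\overline{u_k}Hu_k)\circ f\to\sign h$ in $L^1$. Composition with $f$ is an isometry of $L^1$, so $\sign h=g\circ f$ for some unimodular function $g$. Then \eqref{eq:V} gives
\[
\|h\|_1=\ic h\,(g\circ f)\,dm=\ic g\,Lh\,dm\le|\lambda|\,\|h\|_1,
\]
which is impossible.
\end{proof}

We now prove \eqref{eq:prop2}. The passage from a loss in mean to a uniform loss after logarithmically many steps follows the scheme of \cite{Do}.

\begin{theorem}\label{thm:cramer}
Estimate \eqref{eq:prop2} holds for every square summable sequence $\mathbf t$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cramer}]
We may assume that $\mathbf t$ has finite support, and we set $t_n=0$ for $n\le0$. Write $T=\max|t_n|$, $D=\log(2+T)$, $\Sigma=\sum\min\{|t_n|^2,1\}$, and let $b$ be the cardinality of $\B$. We will show that
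\begin{equation}\label{eq:big}
|\Phi(\mathbf t)|\le e^{-cb/D}.
\end{equation}
This is enough. Indeed, \eqref{eq:runs} gives $|\Phi(\mathbf t)|\le Ce^{CbD-c\Sigma}$, which implies \eqref{eq:prop2} if $b\le c'\Sigma/D$ with $c'$ small. For larger $b$, estimate \eqref{eq:prop2} follows from \eqref{eq:big}.

Take $k,\eta$ from Lemma \ref{lem:loss}, and decrease $\eta$ so that $\theta\le\theta_1(1-\eta/2)$. Choose a positive integer $g\le CD$ with $2\theta^gMT\le\eta/2$. Call an index $n$ \emph{dominant} if $|t_n|\ge\delta$ and $|t_j|\le\rho^{j-n}|t_n|$ for all $j\le n$. Given $n\in\B$, let $n^*$ maximize $\rho^{-j}|t_j|$ over $j\le n$. Then $T\geq|t_{n^*}|\geq\rho^{n^*-n}\delta$, so $n^*$ is dominant and $0\le n-n^*\le CD$. Starting from a subset of $\B$ with gaps at least $CD+k+g$, we thus find dominant indices $n_1<\dots<n_r$ with
\[
n_{i+1}-n_i\ge k+g,\qquad r\ge cb/D .
\]

Let $u_n=1$ for $n\le0$ and $u_n=L_{t_n}u_{n-1}$ for $n\geq1$. Set $m_n=(1-\eta/2)^{\#\{i\colon n_i+g\le n\}}$. We claim that $\|u_n\|_\infty\le m_n$ for all $n$, which gives \eqref{eq:big} by \eqref{eq:Phi}.

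Assume the claim for all indices less than $n$. Since $\|u_n\|_\infty\le\|u_{n-1}\|_\infty$, only the case $n=n_i+g$ needs proof. For $p\le n$, estimate \eqref{eq:LY} and the choice of $\eta$ give
\begin{equation}\label{eq:der}
[u_p]\le\sum_{j\le p}\theta^{p-j+1}|t_j|\,m_{j-1}\le m_p\sum_{j\le p}\theta_1^{p-j}|t_j| .
\end{equation}
Put $\beta=(1-\eta/2)^{i-1}$, which equals $m_p$ for $n_i-k\le p<n$. Since $n_i$ is dominant, \eqref{eq:der} yields $[u_{n_i-k}]\le\beta M\rho^{-k}|t_{n_i}|$. Lemma \ref{lem:loss} applied to $u_{n_i-k}/\beta$ then gives $\|u_{n_i}\|_1\le(1-\eta)\beta$. By \eqref{eq:der} we also have $[u_{n_i}]\le\beta MT$. Using \eqref{eq:sob} and Lemma \ref{lem:gap}, we conclude that
\[
|u_n|\le L^g|u_{n_i}|\le\|u_{n_i}\|_1+2\theta^g[u_{n_i}]\le(1-\eta/2)\beta=m_n .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
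Normalize $S=1$ and write $A=\ell_\infty$. Constants may depend on $f$ and $s$. The only ingredient whose constants depend on more than $|\lambda|$ and $s$ is Theorem \ref{thm:cramer}, which will not be used when $s=3$. We have $A^s\le\ell_s\le A^{s-2}$ and, by H\"older's inequality,
\[
\ell_k\le\ell_s^{(k-2)/(s-2)}\quad(3\le k\le s),\qquad\ell_k\le A^{k-s}\ell_s\quad(k\ge s).
\]
Identify $\C$ with $\R^2$ and extend the polynomials $Q_k$ to $\C^2$. By \eqref{eq:prop1} and \eqref{eq:var},
\begin{equation}\label{eq:Q}
|Q_k(t)|\le C^k\ell_k|t|^k,\qquad t\in\C^2 .
\end{equation}
In particular the density of $\gamma_s$ is bounded in modulus by $Ce^{-|w|^2/2}$. So the theorem is trivial if $A$ is bounded below, and we may assume that $A$ is as small as we wish. Put $\mu=\nu-\gamma_s$. We estimate $\widehat\mu$ in two ranges and then apply a classical smoothing argument (compare \cite{BR}).

\textit{1. Low frequencies.}
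Let $\delta_1>0$ be small. For $t\in\C^2$ with $|t|\le3\delta_1/A$, Lemma \ref{lem:cum} and \eqref{eq:Q} give
\begin{gather*}
\widehat\nu(t)=e^{-(t_1^2+t_2^2)/4}\exp\sum_{k\ge3}Q_k(t),\\
\sum_{k\ge3}|Q_k(t)|\le\frac{|t|^2}8,\qquad\sum_{k\ge s}|Q_k(t)|\le C\ell_s|t|^s .
\end{gather*}
Discarding the terms with $k\ge s$ changes $\exp\sum_{k\geq3} Q_k$ by at most $C\ell_s|t|^se^{|t|^2/8}$. Next consider the function $\zeta\mapsto\exp\sum_{3\le k<s}\zeta^{k-2}Q_k(t)$ on $[0,1]$. Its derivative of order $s-2$ is bounded by $Ce^{|t|^2/8}$ times a finite sum of products $\prod_i|Q_{k_i}(t)|$ with $k_i<s$ and $\sum_i(k_i-2)\ge s-2$. Each such product is at most $C\ell_s(1+|t|)^C$. By Taylor's formula,
\[
\Big|\exp\sum_{k\ge3}Q_k(t)-1-\sum_{j=1}^{s-3}P_j(t)\Big|\le C\ell_s(1+|t|)^Ce^{|t|^2/8}.
\]
If in addition $|\Imag t|\le1$, it follows that $|\widehat\mu(t)|\le C\ell_se^{-|t|^2/10}$. Cauchy's estimates then give
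\begin{equation}\label{eq:low}
|\partial^\beta\widehat\mu(t)|\le C\ell_se^{-|t|^2/16},\qquad t\in\R^2,\quad|t|\le2\delta_1/A,\quad|\beta|\le2 .
\end{equation}

\textit{2. High frequencies.}
Let $R=\delta_2/\ell_s$, where $\delta_2\in(0,1)$ is small. Then $1\le R\le A^{-s}$. We claim that
\begin{equation}\label{eq:high}
|\widehat\mu(t)|\le Ce^{-c/A},\qquad t\in\R^2,\quad\delta_1/A\le|t|\le R .
\end{equation}
This bound is clear for $\widehat\gamma_s$. We have $\widehat\nu(t)=\Phi(\mathbf t)$ with $t_n=t\,\overline{a_n}/\sigma$. If $s=3$, estimate \eqref{eq:cubic} gives
\[
|\widehat\nu(t)|\le C\exp(-c|t|^2+C\ell_3|t|^3)\le Ce^{-c|t|^2/2},
\]
provided $\delta_2$ is small. If $s\ge4$, note that $\min\{|t_n|^2,1\}\ge c|a_n|^2/A^2$ and $|t_n|\le CA^{-s}$. Theorem \ref{thm:cramer} then gives $|\widehat\nu(t)|\le C\exp(-cA^{-2}/\log^2(1/A))$. In both cases \eqref{eq:high} follows.

\textit{3. Smoothing.}
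Fix a probability density $\varphi$ in the Schwartz class with $\widehat\varphi$ supported in the unit disc. Let $\varphi_R(w)=R^2\varphi(Rw)$ and $h=\mu*\varphi_R$. Take a smooth function $\chi$ which equals $1$ for $|t|\le1$ and $0$ for $|t|\ge2$. Write $h=h_1+h_2$, where $\widehat h_1(t)=\widehat h(t)\chi(At/\delta_1)$. By Plancherel's Theorem and \eqref{eq:low},
\[
\|h_1\|_{L^1(\C)}\le C\|(1+|w|^2)h_1\|_{L^2(\C)}\le C\sum_{|\beta|\le2}\|\partial^\beta\widehat h_1\|_{L^2(\C)}\le C\ell_s .
\]
By \eqref{eq:high}, $\|h_2\|_\infty\le CR^2e^{-c/A}$. The first moment of $|h|$ is bounded, so $\int_{|w|>R}|h|\le C/R$. Since $R\le A^{-s}$ and $\ell_s\ge A^s$, we obtain
\begin{equation}\label{eq:L1}
\|h\|_{L^1(\C)}\le C\ell_s+CR^4e^{-c/A}+C/R\le C\ell_s .
\end{equation}

\textit{4. Removing the smoothing.}
Choose $\varepsilon=C/R$ so that $p=\int_{|w|\le\varepsilon}\varphi_R\ge3/4$. Given a convex Borel set $K$, consider the convex sets
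\[
K^+=\{w\colon\dist(w,K)\le\varepsilon\},\qquad K^-=\{w\colon\dist(w,\C\setminus K)>\varepsilon\}.
\]
For $|x|\le\varepsilon$ we have $K^--x\subset K\subset K^+-x$, and these three sets differ only within distance $2\varepsilon$ of $\partial K$. The Gaussian measure of this neighborhood of $\partial K$ is $O(\varepsilon)$, uniformly over convex sets \cite[Section 3]{BR}. Hence the same holds for $|\gamma_s|$. Since $\nu\geq0$, we get
\[
\mu(K^--x)-C\varepsilon\le\mu(K)\le\mu(K^+-x)+C\varepsilon,\qquad|x|\le\varepsilon .
\]
Integrate against $\varphi_R(x)$, and use $|\mu(K^\pm-x)|\le\cnorm\mu$ for $|x|>\varepsilon$. This gives
\[
p\,|\mu(K)|\le\|h\|_{L^1(\C)}+C\varepsilon+(1-p)\cnorm\mu .
\]
Taking the supremum over $K$ and using \eqref{eq:L1}, we conclude that $\cnorm\mu\le C\ell_s$.
\end{proof}

\section{Proofs of Corollary \ref{cor} and of Theorems \ref{thm:rate} and \ref{thm:iff}}\label{sec:rest}

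As in \cite{CFLQ}, consider the sequence $b_n=\sum_{j\le n}\lambda^{n-j}a_j$, so that $a_n=b_n-\lambda b_{n-1}$. We first compute some cumulants. Note that $\kappa_{q,p}=\overline{\kappa_{p,q}}$. Also, since $\ic\xi^p\,dm=0$ for $p\ge1$, we have $\kappa_{p,0}(\xi)=0$, $\kappa_{p,1}(\xi)=\ic\xi^p\overline\xi\,dm$ and $\kappa_{2,2}(\xi)=\|\xi\|_4^4-2\sigma^4$.

\begin{lemma}\label{lem:comp}
\begin{enumerate}[(a)]
\item If $s\geq2$ and $c_j=0$ for $2\le j<s$, then
\[
\kappa_{s,1}(\xi)=\overline{c_s}\sum_{j<n}b_j^s\,\lambda^{n-1-j}\,\overline{a_n}.
\]
\item If $c_2=c_3=0$, then $\kappa_{3,2}(\xi)=0$.
\item If $c_1=0$, then $\kappa_{2,2}(\xi)=-\sum_n|a_n|^4$.
\item If $c_2=0$, then $2\kappa_{2,2}(f^1+\dots+f^N)=E_1N+E_0+o(1)$ as $N\to\infty$. Here $E_1=0$ if and only if $c_1\in\Gamma$, and in that case $E_0\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
By Lemma \ref{lem:cum} it is enough to treat finite sums. Let $\xi_n=\sum_{j\le n}a_jf^j$, and write the conditional expectation of $\xi_n^p\overline{\xi_n}^{\,q}$ given $f^n$ as $U_n^{p,q}\circ f^n$. Expanding $\xi_n=\xi_{n-1}+a_nf^n$ gives
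\begin{equation}\label{eq:U}
U_n^{p,q}=\sum_{i\le p,\;j\le q}\binom pi\binom qj(a_nz)^{p-i}(\overline{a_nz})^{q-j}\,LU_{n-1}^{i,j}.
\end{equation}
Suppose that $c_j=0$ for $2\le j<s$. Then \eqref{eq:powers} and induction on $n$ show that $U_n^{p,q}$ is a multiple of $z^{p-q}$ when $p,q<s$, and that
\[
U_n^{p,0}=b_n^pz^p\quad(p<s),\qquad U_n^{s,0}=b_n^sz^s+d_nz,
\]
where $d_1=0$ and $d_n=\lambda d_{n-1}+\overline{c_s}\,b_{n-1}^s$.

(a) We have $\xi-\xi_n=g\circ f^n$, with $g$ analytic and $g(0)=0$. Hence $\ic\xi^s\overline{f^n}\,dm$ is the coefficient of $z$ in $\sum_p\binom spU_n^{p,0}g^{s-p}$, which is $d_n$. Multiply by $\overline{a_n}$ and sum over $n$.

(b) Taking $s=4$ above, we see that the moments $\ic\xi^p\overline\xi^{\,q}dm$ vanish when $p,q\le3$ and $p\neq q$. Each term in the expression of $\kappa_{3,2}$ through moments has such a factor.

(c) Consider $I=\ic f^if^j\overline{f^kf^l}\,dm$ with $i\le j$, $k\le l$ and, by symmetry, $i\le k$. If $i<j$ and $i<k$, then $I=0$ because $Lz=0$. If $i=j<k$, then $I=\overline{c_2}\ic f^{i+1}\overline{f^kf^l}\,dm=0$. If $i=k$, then $I$ is $1$ for $j=l$ and $0$ otherwise. So the products $f^if^j$, $i\le j$, are orthonormal, and $\|\xi\|_4^4=2S^4-\sum|a_n|^4$. Since $\sigma=S$, part (c) follows.

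(d) Let $a_n=1$. Taking $s=3$ above, we can write $U_n^{1,1}=\sigma_n^2$, $U_n^{2,1}=v_nz$ and $U_n^{2,2}=m_n$, with constants $\sigma_n^2,v_n,m_n$. With $\beta=\lambda b_{n-1}=b_n-1$, formula \eqref{eq:U} reads
\begin{align*}
\sigma_n^2&=\sigma_{n-1}^2+2\Real\beta+1,\\
v_n&=\lambda v_{n-1}+2\sigma_{n-1}^2+\beta^2+2\beta+\overline\beta+1,\\
m_n&=m_{n-1}+4\Real(\lambda v_{n-1})+4\sigma_{n-1}^2+2\Real\beta^2+4\Real\beta+1 .
\end{align*}
Put $w_n=2b_n-1=1+2\lambda+\dots+2\lambda^{n-1}$ and $R_n=(w_n^2+2|w_n|^2+1)/4$. The quantities $\varepsilon_n=v_n-2\sigma_n^2b_n$ and $k_n=m_n-2\sigma_n^4=\kappa_{2,2}(\xi_n)$ vanish for $n=0$ and satisfy
\[
\varepsilon_n=\lambda\varepsilon_{n-1}-R_n,\qquad k_n-k_{n-1}=\Real\big(4\lambda\varepsilon_{n-1}-2R_n+w_n\big).
\]
Summing, we get $k_N=\Real\sum_{j=1}^N(w_j-2R_jw_{N+1-j})$, that is,
\begin{equation}\label{eq:k22}
2k_N=\Real\sum_{j=1}^N\Big(w_j-(w_j^2+2|w_j|^2)\,w_{N+1-j}\Big).
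\end{equation}
Let $w=(1+\lambda)/(1-\lambda)=x+iy$, so that $x>0$, and let $D=(w^2-1)/2$. Then $w_n=w-r_n$ with $r_n=(w+1)\lambda^n$, and
\[
\sum_{n\ge1}r_n=D,\qquad\sum_{n\ge1}r_n^2=\frac{D^2}w,\qquad\sum_{n\ge1}|r_n|^2=\frac{|D|^2}x .
\]
Substitute in \eqref{eq:k22}. The terms containing both $r_j$ and $r_{N+1-j}$ add up to $o(1)$. We obtain the expansion in (d) with
\begin{align*}
E_1&=x(1-3x^2+y^2),\\
E_0&=\Real\big((3w^2+2|w|^2-1)D-D^2\big)+4x\Real(\overline wD)-2|D|^2 .
\end{align*}
Thus $E_1=0$ if and only if $4x^2=1+|w|^2$. Since $x=(1-|\lambda|^2)/|1-\lambda|^2$ and $1+|w|^2=2(1+|\lambda|^2)/|1-\lambda|^2$, this means that $c_1\in\Gamma$. In that case $y^2=3x^2-1$ and $D=-x^2+ixy$. The three terms of $E_0$ then equal $5x^2-18x^4$, $8x^4-4x^2$ and $2x^2-8x^4$. Hence $E_0=3x^2(1-6x^2)$, which is negative because $x^2\ge1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
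Sufficiency follows from Theorem \ref{thm:main} with $s=3$, since $\ell_3\le\ell_\infty$. For necessity, suppose that $\ell_\infty$ is bounded below along a subsequence. We omit the index $N$ and normalize $\sigma=1$. The functions $Y_n=f^n-\lambda f^{n+1}$ are orthogonal, $\|Y_n\|_2^2=1-|\lambda|^2$, and $\xi=\sum b_nY_n$ (see \cite[Section 2]{CFLQ}). Moreover $\max|b_n|\ge\varepsilon_0$ for some fixed $\varepsilon_0>0$. Put $c_0=(1-|\lambda|^2)\varepsilon_0^2$.

For $0<\varepsilon<\varepsilon_0$ let $B(\varepsilon)=\sum_{|b_n|>\varepsilon}|b_n|$ and $\xi'=\sum_{|b_n|\le\varepsilon}b_nY_n$. Then $|\xi-\xi'|\le2B(\varepsilon)$ and $\|\xi'\|_2^2\le1-c_0$. Also $\xi'$ is a linear combination of iterates with coefficients at most $2\varepsilon$ in modulus. Let $x=\alpha/\varepsilon$, with $\alpha>0$ small. Part (a) of Lemma \ref{lem:cum}, applied to $\xi'$, gives
\[
\log\ic e^{x\Real\xi}\,dm\le x^2\Big(\frac{1-c_0}4+C\alpha+\frac{2\varepsilon B(\varepsilon)}\alpha\Big).
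\]
Fix $\alpha$ with $C\alpha\le c_0/16$. We have $\sum_j2^{-j}B(2^{-j})\le2\sum|b_n|^2=2/(1-|\lambda|^2)$. Hence $2\varepsilon B(\varepsilon)/\alpha\le c_0/16$ for some $\varepsilon=2^{-j}<\varepsilon_0$ in a finite set independent of $N$. Along a further subsequence $x$ is constant and
\[
\ic e^{x\Real\xi}\,dm\le e^{(1-c_0/2)x^2/4}.
\]
But convergence in distribution to $\gamma$ would make the lower limit of these integrals at least $e^{x^2/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(b) By \eqref{eq:prop1}, $\K_s\le C\ell_\infty$. Since $\ell_s\geq\ell_\infty^s$, we may assume that $\ell_\infty$ is small. Given a polynomial $P$ of degree at most $3s$, let $\mu_P$ be the measure with Fourier transform $P(t)e^{-|t|^2/4}$. Then $P\mapsto\cnorm{\mu_P}$ is a norm on a finite dimensional space, and so it is equivalent to the norm given by the coefficients. The same is true if only half-planes are used, since they determine a measure. Now $P_1+\dots+P_{s-3}$ differs from $Q_3+\dots+Q_{s-1}$ by a polynomial with coefficients $O(\K_s^2)$. Hence $\cnorm{\gamma_s-\gamma}$ is comparable to $\K_s$, and (b) follows from Theorem \ref{thm:main}.

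(a) The first estimate is Theorem \ref{thm:main} with $s=3$. If $c_2=0$, then $\K_4=0$ by Lemma \ref{lem:comp}, and the second estimate follows from (b).

(c) Now $\sigma=S$, and Lemma \ref{lem:comp} gives $\kappa_{2,1}(\xi)=\overline{c_2}\sum a_n^2\overline{a_{n+1}}$ and $|\kappa_{2,2}(\xi)|=S^4\ell_4$. The upper bound is (b) with $s=4$. Since $\ell_5\le\ell_\infty\ell_4$, part (b) with $s=5$ gives the lower bound when $\ell_\infty$ is less than a small constant. For the remaining sequences, $\Delta(\xi)$ is bounded below by Theorem \ref{thm:iff}, while the right side of (c) is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\xi=f^1+\dots+f^N$. Since $\xi$ is bounded, $\Delta(\xi)>0$, so it is enough to consider large $N$. We have $\sigma^2\asymp N$ and $\ell_7=N^{-5/2}$. By part (b) of Corollary \ref{cor}, it suffices to show that $\K_7\asymp N^{-r/2}$.

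By \eqref{eq:prop1}, the cumulants of order $k=p+q$ contribute $O(N^{1-k/2})$ to $\K_7$. If $c_j=0$ for $2\le j<s$, part (a) of Lemma \ref{lem:comp} shows that $\kappa_{s,1}(\xi)=0$ when $c_s=0$ and, since $b_j=(1-\lambda^j)/(1-\lambda)$ for $j\le N$, that
\[
\kappa_{s,1}(\xi)=\frac{\overline{c_s}}{(1-\lambda)^{s+1}}\,N+O(1).
\]

If $r=1$, then $|\kappa_{2,1}(\xi)|\asymp N$ and $\K_7\asymp N^{-1/2}$.

If $r=2$, the cumulants of order three vanish. At least one of $|\kappa_{3,1}(\xi)|$ and $|\kappa_{2,2}(\xi)|$ is comparable to $N$, by the last formula and part (d) of Lemma \ref{lem:comp}. So $\K_7\asymp N^{-1}$.

If $r\ge3$, the only nonzero cumulant of order three or four is $\kappa_{2,2}(\xi)$. It tends to $E_0/2\neq0$, so its contribution to $\K_7$ is comparable to $N^{-2}$. When $r=3$ we have $|\kappa_{4,1}(\xi)|\asymp N$, and $\K_7\asymp N^{-3/2}$. When $r=4$, all cumulants of order five vanish by parts (a) and (b) of Lemma \ref{lem:comp}, and $\K_7\asymp N^{-2}$.
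\end{proof}

\end{document}
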